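# Precessing massive black hole binaries and worst-case dark energy errors with LISA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Precession and higher harmonics improve the distance that LISA measures for a massive black hole binary, but the gain has been established only for sampled sources. We derive Fisher-matrix bounds that hold for every orientation. The signal-to-noise ratios of the precession sidebands obey a sum rule that gives the distance without reference to the orientation. For known masses and spins, and cone angles between 40° and 140°, the fractional distance error is at most 1.43 times the limit set by the signal-to-noise ratio, anywhere on the sky. Two further bounds leave the spins free, and one of them allows arbitrary spin dynamics. We apply the latter to two binaries of mass ratio 10:1, including weak lensing and neglecting the calibration of the amplitude by the masses. For an isotropic population, the error in the dark energy parameter $w$ is within 17% of what a noiseless detector would achieve.

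## I. Introduction

A massive black hole binary with an identified host galaxy gives one point on the distance–redshift relation, and so constrains the dark energy equation of state parameter $w$ [1]. The main instrumental obstacle is the correlation between the luminosity distance $D_L$ and the orientation of the orbit. Cutler and Flanagan found the resulting error in closed form for a nonprecessing quadrupolar source [2]. It diverges for a face-on orbit, and whenever only one polarization is measured.

Spin precession [3] weakens this correlation, as Vecchio and Lang and Hughes showed for LISA [4]. Stavridis, Arun and Will [5] translated the gain into errors in $w$. They found improvements of up to an order of magnitude, and a median error near 2% for a $(1+10)\times10^6M_\odot$ binary at $z=1.5$. They neglected lensing and fixed the other cosmological parameters.

Higher harmonics bring a similar gain [6], which matters most when gas has nearly aligned the spins [7]. Recent forecasts include the merger, higher harmonics, the known host position and lensing [8,9]. Laghi et al. [9] obtain 14% on the present value of $w$ from four years of massive binaries. These results are numerical, as are the corresponding studies for ground-based detectors [10]. Analytic work has shown how individual harmonics constrain the inclination and remove the face-on divergence [11]. We know of no earlier bound on the distance error of a precessing binary that is uniform in orientation.

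In this paper we derive three such bounds, which assume successively less about the spins. The first follows from a sum rule and nearly reaches the limit $\Delta D_L/D_L=1/\rho$, where $\rho$ is the signal-to-noise ratio (SNR). The second leaves the cone angle and all phases free. The third needs no model of precession. Table I summarizes the results. For example, a $(1+10)\times10^5M_\odot$ binary at $z=1$ gives $\Delta w\le0.018$ over half of the sky for every orientation and spin, before lensing and amplitude calibration are included.

We use the tensor form of the signal of Pan et al. [12], the sideband expansion of Refs. [13], and the statistical method of projecting out nuisance directions [14]. To our knowledge, the use of the sum rule to measure distance and the resulting bounds are new.

## II. Models and assumptions

We consider a quasicircular inspiral of known redshift and sky position, and set $G=c=1$. We use the stationary phase approximation and Cutler's model of LISA [15], with two independent outputs of noise density $S_n$. Each instant is labeled by the quadrupole frequency $f$. The orbit has inclination $\iota(f)$, polarization angle $\psi(f)$ and phase $\phi(f)$, which includes the Doppler and precessional phases. Write

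$$x=\cos\iota,\qquad s=\sin\iota,\qquad y=x^2,\qquad a=(1+y)/2 .$$

In units of the true quadrupole amplitude, the second and third orbital harmonics in the two outputs are [16]

$$h_2=e^{2i\phi}\,F\,R(2\psi)\begin{pmatrix}a\\ ix\end{pmatrix},\qquad h_3=\epsilon\,s\,e^{i\phi}h_2 . \tag{2.1}$$

Here $F$ is the real $2\times2$ matrix of antenna patterns, $R$ is a plane rotation, and

$$\epsilon=\frac98\,\frac{|m_1-m_2|}{m_1+m_2}\,[\pi(m_1+m_2)f]^{1/3}\left[\frac{S_n(f)}{S_n(3f/2)}\right]^{1/2}. \tag{2.2}$$

All masses are redshifted. Setting $\epsilon=0$ gives the restricted waveform used in Ref. [5]. We neglect the rapidly oscillating overlap between different orbital harmonics. The inner product of signals $h=(h_2,h_3)$ is then

$$(h|h')=\int dW\,\mathrm{Re}\,h^\dagger h',\qquad dW=\frac{5\,\mathcal M^{5/3}}{8\pi^{4/3}D_L^2}\,\frac{f^{-7/3}\,df}{S_n(f)}, \tag{2.3}$$

where $\mathcal M$ is the chirp mass. We put $W=\int dW$ and $\rho^2=(h|h)$. If the source lies at an angle $\vartheta$ from the normal to LISA's plane, $\Lambda=F^TF$ has eigenvalues and trace

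$$\lambda_+=\tfrac14(1+\cos^2\vartheta)^2,\qquad\lambda_\times=\cos^2\vartheta,\qquad T=\lambda_++\lambda_\times\ge\tfrac14 . \tag{2.4}$$

We bound the covariance $\Sigma=\Gamma^{-1}$, where $\Gamma_{ab}=(\partial_ah|\partial_bh)$, without inverting the Fisher matrix. Let the index $D$ refer to $\ln D_L$, and split each derivative as

$$\partial_ah=-\delta_a^D\,h+t_a+r_a .$$

The term $t_a$ comes from changes of $\iota$, $\psi$ and $\phi$. The remainder $r_a$ comes from the amplitude factors $\mathcal M^{5/6}$ and $\epsilon$, and from the time at which $F$ is evaluated. Call $k$ a *filter* if $(k|h)=1$ and $(k|t_a)=0$ for all $a$. Every filter gives

$$\frac{\Delta D_L}{D_L}\le(1+\kappa)\,\|k\|,\qquad\kappa^2=\Sigma^{ab}(r_a|r_b). \tag{2.5}$$

To prove this, put $u_a=(k|\partial_ah)$ and $c_a=(k|r_a)$, so that $\delta_a^D=c_a-u_a$. The number $u^T\Sigma u$ is the squared norm of the projection of $k$ on the span of the $\partial_ah$, so it is at most $\|k\|^2$. Diagonalizing $\Sigma$ and applying the Schwarz inequality gives $c^T\Sigma c\le\kappa^2\|k\|^2$. The triangle inequality in the norm defined by $\Sigma$ then gives Eq. (2.5).

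We call the least norm of a filter the *geometric error* $\sigma_D$. It is the quantity bounded below, and the one computed in Ref. [2] for nonprecessing sources. The factor $1+\kappa$ is the cost of calibrating the amplitude. The chirp mass contributes $\frac56\rho\,\Delta\mathcal M/\mathcal M$ to $\kappa$, which is about 0.01 for $\rho=10^3$ and the best-case accuracy $10^{-5}$ quoted in Ref. [7]. A filter may use only part of the signal, while $\Sigma$ refers to all of it.

**The first filter** uses the restricted waveform, over a band short enough that LISA can be treated as static. For now, only the distance and a rigid rotation of the source are unknown.

Let $m=(e_1+ie_2)/\sqrt2$, where $e_1,e_2$ are orthonormal vectors in the orbital plane that carry the phase $\phi$. Let $e^{+,\times}$ be the usual polarization tensors. Equation (2.1) for output $\alpha$ can be written [12]

$$h^\alpha=\sqrt2\,d^\alpha\!\cdot q,\qquad q=m\otimes m,\qquad d^\alpha=\frac{F_+^\alpha e^++F_\times^\alpha e^\times}{\sqrt2}. \tag{2.6}$$

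The dot contracts both indices. Both tensors lie in the five-dimensional space of symmetric trace-free tensors, and $d^\alpha$ is real. In the source frame, a change of orientation rotates $d^\alpha$. It therefore preserves $\sum_\alpha|d^\alpha|^2=T$, which is known from the sky position.

Define the $5\times5$ matrices

$$H=2\int\bar q\,q^T\,dW,\qquad M=\mathrm{Re}\,H .$$

Both are positive definite once the orbital axis $\hat L$ takes five distinct directions in the band. Indeed, $m\propto(1-\zeta^2,\,i(1+\zeta^2),\,2\zeta)$, where $\zeta$ is a stereographic coordinate of $\hat L$. The contraction of $q$ with a nonzero tensor is thus a nonzero quartic in $\zeta$, which has at most four roots on the sphere.

Now take

$$k^\alpha=\sqrt2\,(M^{-1}d^\alpha)\cdot q\,/\,T .$$

Its inner product with any signal $\sqrt2\,d'^\alpha\!\cdot q$, with $d'^\alpha$ real, is $\sum_\alpha d^\alpha\!\cdot d'^\alpha/T$. This is 1 for $d'=d$ and 0 for an infinitesimal rotation of $d$, so $k$ is a filter. Using $H^{-1}$ in place of $M^{-1}$ also gives 0 for $d'=id$, that is, for an unknown constant phase. Any amount of precession therefore makes the error finite for all orientations, even with one polarization.

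We have $\|k\|^2=\sum_\alpha d^\alpha\!\cdot M^{-1}d^\alpha/T^2$ and $\rho^2=\sum_\alpha d^\alpha\!\cdot Md^\alpha$. Let $M_\pm$ be the extreme eigenvalues of $M$. The Kantorovich inequality [17] states that $(v\cdot Mv)(v\cdot M^{-1}v)\le K^2|v|^4$, with $K$ as below. Applied to the pair $(d^{\rm I},d^{\rm II})$, it gives

$$\frac1\rho\le\sigma_D\le\frac K\rho,\qquad K=\frac{M_++M_-}{2\sqrt{M_+M_-}},\qquad\sigma_D^2\le\frac1{TM_-}. \tag{2.7}$$

The lower bound is the Schwarz inequality for $(k|h)=1$. Neither $K$ nor $M_-$ depends on the orientation or the sky position.

Suppose that $\hat L$ covers a cone of opening angle $\beta$ evenly in the weight $dW$. The components of $q$ with azimuthal index $n=-2,\dots,2$ about the cone axis then give orthogonal sidebands. Their squared moduli are [13]

$$b_n=\binom4{2+n}\cos^{4+2n}\frac\beta2\,\sin^{4-2n}\frac\beta2 .$$

The eigenvalues of $M$ are $W\mu_j$, with $\mu_j=b_j+b_{-j}$. With $c=\cos\beta$,

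$$\mu_2=\frac{1+6c^2+c^4}8,\qquad\mu_1=\frac{1-c^4}2,\qquad\mu_0=\frac34(1-c^2)^2 . \tag{2.8}$$

Let $p_j$ be the fraction of $\sum_\alpha|d^\alpha|^2$ with $|n|=j$. Those sidebands carry a squared SNR $\rho_j^2=WTp_j\mu_j$. Since the $p_j$ sum to one,

$$\frac{\rho_2^2}{\mu_2}+\frac{\rho_1^2}{\mu_1}+\frac{\rho_0^2}{\mu_0}=TW\propto\frac{\mathcal M^{5/3}}{D_L^2}. \tag{2.9}$$

This is the sum rule. The orientation has dropped out.

For $40^\circ\le\beta\le140^\circ$, each $\mu_j$ lies in $[1/8,3/4]$. Equation (2.7) then gives

$$\sigma_D\le\frac7{2\sqrt6\,\rho}<\frac{1.43}\rho,\qquad\sigma_D\le\sqrt{\frac{32}W}. \tag{2.10}$$

At $c^2=1/3$ the constant is $K=7/(4\sqrt3)<1.011$. On the cone, $k$ is a real combination of the orthogonal sidebands of $h$. Hence $(k|ih)=0$, and these bounds also allow an unknown constant phase.

**The second filter** frees the masses and spins. It assumes enough precession cycles that cross terms between sidebands can be dropped from all inner products, as in Ref. [18]. LISA may now move. The angle $\beta$ and the phases of the five sidebands $h^{(n)}$ may be unknown functions of $f$.

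We work at one frequency at a time. If local filters $k(f)$ have $|k(f)|^2=1/g(f)$, then $gk/\int g\,dW$ is a filter for the whole band, and

$$\sigma_D^{-2}\ge\int g\,dW. \tag{2.11}$$

The sidebands have $|h^{(\pm j)}|^2=Tp_jb_{\pm j}$ for $j=1,2$, and $|h^{(0)}|^2=Tp_0\mu_0$. The vector $k=\sum_n\gamma_nh^{(n)}/|h^{(n)}|^2$, with real $\gamma_n$, is insensitive to their phases. It measures $\sum_n\gamma_n\,\delta\ln|h^{(n)}|$, where

$$\delta\ln|h^{(n)}|=-\delta\ln D_L+\tfrac12\,\delta\ln p_{|n|}+\frac{2c-n}{\sin\beta}\,\delta\beta .$$

Choose $\gamma_0=p_0$ and $\gamma_{\pm j}=p_jb_{\pm j}/\mu_j\pm\tau_j$, omitting any sideband that vanishes. Then $\sum\gamma_n=1$, and the $\delta p_j$ cancel because they sum to zero. The term in $\delta\beta$ cancels if

$$2\tau_1+4\tau_2=\Xi\equiv2c-\frac{2c\,p_1}{1+c^2}-\frac{c(1+c^2)\,p_2}{\mu_2}.$$

The norm is given by

$$T|k|^2=\sum_{j=0}^2\frac{p_j}{\mu_j}+\sum_{j=1}^2\frac{\mu_j\tau_j^2}{p_jb_jb_{-j}},$$

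with $b_1b_{-1}=16\,b_2b_{-2}=\sin^8\!\beta/16$. Its minimum under the constraint is

$$V=\sum_{j=0}^2\frac{p_j}{\mu_j}+\frac{16\,\Xi^2}{\sin^8\!\beta\,(4p_1/\mu_1+p_2/\mu_2)}. \tag{2.12}$$

It remains to maximize $V$ over orientations. Let $\theta$ be the angle between the cone axis and the line of sight. In the polarization basis adapted to that axis, $d\propto e^+\cos\chi+e^\times\sin\chi$ has

$$p_0=\tfrac34\sin^4\!\theta\cos^2\!\chi,\qquad p_2=\tfrac14(1+\cos^2\!\theta)^2\cos^2\!\chi+\cos^2\!\theta\sin^2\!\chi .$$

Thus $p_0\le3p_2$ for each output, and so for their sum. The point $(p_2,p_1,p_0)$ lies in the triangle with vertices $(1,0,0)$, $(0,1,0)$ and $(\frac14,0,\frac34)$.

The function $V$ is a linear term plus the square of an affine function divided by a positive linear one. It is therefore convex, and is largest at a vertex. The vertex values are

$$\frac{8(1+c^2)}{\sin^4\beta},\qquad\frac{2(1-3c^2+4c^4)}{\sin^6\beta},\qquad\frac1{4\mu_2}+\frac1{\sin^4\beta}+\frac{4c^6(5+c^2)^2}{\mu_2\sin^8\beta}. \tag{2.13}$$

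All three are finite for $0<\beta<\pi$. For $c^2\le1/4$ they are at most $17.8$, $4.8$ and $2+1.8+17$, so $V<21$. With $g=T/V$ we obtain, for every orientation and sky position,

$$\sigma_D\le\sqrt{84/W}\qquad(60^\circ\le\beta\le120^\circ). \tag{2.14}$$

**The third filter** makes no assumption about the spins or the number of precession cycles, and it also allows LISA to move. At each $f$, let $h_\perp$ be the part of $h$ orthogonal to all changes produced by an infinitesimal rotation of the orbit. Every $t_a(f)$ is such a change. Hence $h_\perp/|h_\perp|^2$ is a local filter, and Eq. (2.11) holds with

$$g=|h_\perp|^2=\min_{\delta\iota,\,\delta\psi,\,\delta\phi}|h+\delta h|^2 . \tag{2.15}$$

This covers two-spin and transitional precession, and any number of additional parameters, such as those describing gas torques. The filter has no first-order response to errors in the modeled phase or precession angles.

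No better bound holds for all precession models. A model with a parameter whose derivative is $h-h_\perp$ attains equality in Eq. (2.11), and smooth rotations approximate this derivative arbitrarily well.

The expression minimized in Eq. (2.15) is linear in $\Lambda$ and nondecreasing in $\epsilon$. So $g$ is superadditive in $\Lambda$ and nondecreasing in $\epsilon$. It suffices to treat two cases, $\Lambda=1$ and a projector of rank one. Moreover, $g$ is an infimum of continuous functions of the orientation. A continuous lower bound proved for generic angles therefore holds at all angles.

For $\Lambda=1$, remove the phases and $R$, which are unitary. The signal and its $\iota$ derivative have a real first component and an imaginary second component. The $\phi$ and $\psi$ derivatives have the reverse, so they are orthogonal to both and drop out.

What remains is the squared distance of $u=(1,\epsilon s)\otimes(a,x)$ from the line spanned by $u'=\partial_\iota u$. This is $|u\wedge u'|^2/|u'|^2$. For a product $u=v_1\otimes v_2$,

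$$|u\wedge u'|^2=|v_1|^4|v_2\wedge v_2'|^2+|v_2|^4|v_1\wedge v_1'|^2 .$$

Here $|v_1\wedge v_1'|=\epsilon|x|$ and $|v_2\wedge v_2'|=s^3/2$. Since $\Lambda\ge\lambda_\times1$, we find $g\ge\lambda_\times g_{\rm iso}$, with

$$g_{\rm iso}=\frac{\frac14(1+\epsilon^2s^2)^2s^6+\frac1{16}\epsilon^2y\,(1+6y+y^2)^2}{1-y^2+\epsilon^2\left[\frac14y(3y-1)^2+(2y-1)^2\right]}. \tag{2.16}$$

At $\epsilon=0$ this reduces to the Cutler–Flanagan value $(1-y)^2/[4(1+y)]$, which is convex and decreasing in $y$. Put $W_\times=\int\cos^2\!\vartheta\,dW$, and let $1-\xi$ be the largest eigenvalue of the average of $\hat L\otimes\hat L$ in this weight. The average of $y$ is at most $1-\xi$ for every orientation. Jensen's inequality then gives, for the restricted waveform and any spin dynamics,

$$\sigma_D\le\frac{2\sqrt{2-\xi}}{\xi\sqrt{W_\times}}. \tag{2.17}$$

The number $\xi$ measures how far the orbital axis wanders. For an evenly covered cone with $\cos^2\!\beta\ge1/3$, it equals $\sin^2\!\beta$.

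The third harmonic gives a bound that survives as $\xi\to0$. At $\epsilon=1/2$, Eq. (2.16) becomes $g_{\rm iso}=P/(4Q)$, with

$$P=25-84y+118y^2-20y^3+25y^4,\qquad Q=20-15y-6y^2+9y^3 .$$

Now

$$25P-16Q=(305-1860y+2880y^2)+y^2(166-644y+625y^2).$$

The two quadratics have discriminants $-54000$ and $-264$, so both are positive. Hence $g_{\rm iso}>4/25$, and for every orientation and spin history

$$\sigma_D\le\frac5{2\sqrt{W_\times}}\qquad(\epsilon\ge\tfrac12). \tag{2.18}$$

Equation (2.18) is stable against the multipoles with $\ell>m$ omitted from Eq. (2.1). In the circular polarization basis, these multiply the four components of $u$ by functions $C_i(x)$. Suppose that $|C_i|\ge C_0$ and $\bigl|d\ln|C_i|/dx\bigr|\le\omega<1/\sqrt5$. The moduli of the components do not depend on $\phi$ or $\psi$. The corrected $\sqrt{g_{\rm iso}}$ is therefore at least

$$C_0\min_{\delta x}\bigl(\,|u+\delta x\,\partial_xu|-\omega\,|\delta x|\,|u|\,\bigr).$$

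At $\epsilon=1/2$, the part of $\partial_xu$ orthogonal to $u$ has squared length $P/(64s^2|u|^2)$. This exceeds $|u|^2/5$, because $|u|^2\le(5+29y)/16$ and

$$20P-s^2(5+29y)^2=(380-1606y+1809y^2)+(95-339y+441y^3+500y^4)>0 .$$

The first bracket has a negative discriminant. The second is convex for $y\ge0$ and lies above its tangent at $y=0.4$, which is $0.152+0.68y$. Thus $|\delta x||u|\le\sqrt5\,|u+\delta x\,\partial_xu|$, and the right side of Eq. (2.18) grows by at most the factor $[C_0(1-\sqrt5\,\omega)]^{-1}$.

The rank-one case covers sources in LISA's plane, where $\lambda_\times=0$. The data at one frequency are

$$z_2=Ae^{2i\phi}Z,\qquad z_3=\epsilon s\,e^{i\phi}z_2,\qquad Z=a\cos\chi+ix\sin\chi ,$$

where $A\propto1/D_L$ has true value 1, and $\chi$ is $\pm2\psi$ plus a constant. With $\nu_m=\delta z_m/z_m$, we have $\nu_3-\nu_2=\delta\ln s+i\,\delta\phi$. Put $U=z_2e^{-2i\phi}$ and vary the identity $A^2=(\mathrm{Re}\,U/a)^2+(\mathrm{Im}\,U/x)^2$. This gives

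$$\delta\ln A=(1-C)\,\mathrm{Re}\,\nu_2+C\,\mathrm{Re}\,\nu_3+B\,\mathrm{Im}(3\nu_2-2\nu_3),$$

$$C=s^2\left(\frac{\cos^2\chi}a+\frac{\sin^2\chi}y\right),\qquad B=\frac{s^4\sin\chi\cos\chi}{4ax}.$$

The right side of the first line defines a local filter, with

$$|k|^2=\frac1{|Z|^2}\left[(1-C)^2+9B^2+\frac{C^2+4B^2}{\epsilon^2s^2}\right].$$

Let $E=|Z|^2/y=1+s^4\cos^2\!\chi/(4y)$. Since $a\ge y$, we have $0\le yC\le s^2$, and so $y^2(1-C)^2\le1$. Also $y^2B^2\le(E-1)(ys^2/2a)^2$, where $ys^2/2a\le\min(\frac14,\frac12s^2)$. It follows that

$$y^2[(1-C)^2+9B^2]\le E,\qquad y^2(C^2+4B^2)\le s^4E .$$

Hence $|k|^2\le(1+s^2/\epsilon^2)/y^3$. Adding the two eigendirections of $\Lambda$ gives

$$g\ge T\,\frac{\epsilon^2\cos^6\iota}{\epsilon^2+\sin^2\iota}. \tag{2.19}$$

In particular, suppose that $\epsilon\ge1/2$ and the orbit stays within $30^\circ$ of face-on. Then $g\ge27/512$ everywhere on the sky. This is the regime in which the nonprecessing quadrupole error diverges.

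To convert distance errors into errors in $w$, we adopt the flat cosmology of Ref. [5], with $H_0=75\ \mathrm{km\,s^{-1}Mpc^{-1}}$, $\Omega_M=0.25$ and $w=-1$ in

$$D_L=\frac{1+z}{H_0}\int_0^z\frac{dz'}{\sqrt{\Omega_M(1+z')^3+(1-\Omega_M)(1+z')^{3(1+w)}}}. \tag{2.20}$$

At $z=1$ and $1.5$, Simpson's rule gives $D_L=6.36$ and $10.6$ Gpc, and $|\partial\ln D_L/\partial w|=0.229$ and $0.235$. When only $w$ is free, $\Delta w$ is the fractional distance error divided by this derivative.

Finally, we treat weak lensing as an independent Gaussian error in $\ln D_L$. We use Eq. (16) of Ref. [8], without delensing:

$$\sigma_L=0.048\left[\frac{1-(1+z)^{-0.62}}{0.62}\right]^{2.36}. \tag{2.21}$$

This is 1.24% at $z=1$ and 2.06% at $z=1.5$.

## III. Results and Discussion

The sum rule shows how much precession can gain. Without precession, even equal sensitivity to both polarizations gives, for the restricted waveform,

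$$\rho\,\sigma_D=\frac{\sqrt{(1+y)(1+6y+y^2)}}{1-y}.$$

This has median 2.39 over orientations and no upper limit. Under the assumptions of Eq. (2.10), the *worst* orientation and sky position have $\rho\sigma_D<1.43$. Near $\beta=55^\circ$, ignorance of the orientation costs only about 1%.

We evaluate the bounds for two systems studied in Ref. [5]. We use only the last octave in frequency before the Schwarzschild innermost stable orbit, and replace the noise by a power law so that the integrals can be done by hand. Lower noise can only reduce the norm of a filter.

System A is $(1+10)\times10^6M_\odot$ at $z=1.5$, with $f$ from 0.08 to 0.16 mHz. We take $S_n=1.6\times10^{-47}(f/\mathrm{Hz})^{-3}\,\mathrm{Hz}^{-1}$. Between 0.08 and 0.24 mHz this exceeds the noise model [19] used in Ref. [5]. Equations (2.2) and (2.3) give $\epsilon>0.54$ and $W=4.1\times10^5$.

System B is $(1+10)\times10^5M_\odot$ at $z=1$, with $f$ from 1 to 2 mHz. We take $S_n=3\times10^{-38}(f/\mathrm{mHz})^{-5}\,\mathrm{Hz}^{-1}$. This lies above the more recent four-year noise model [20], converted to a single output, at 1, 1.25, 1.5, 2 and 3 mHz. It gives $\epsilon>0.8$ and $W=1.5\times10^6$.

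**Table I.** Upper bounds on the geometric error, and the corresponding $\Delta w$ from one source. Amplitude calibration multiplies the bounds by $1+\kappa$. The last row gives the lensing error for comparison.

| Spins | Orientation | Sky | Eq. | $\sigma_D\sqrt W$ | $\Delta w$ (A) | $\Delta w$ (B) |
|---|---|---|---|---|---|---|
| Known, cone of 40°–140° | any | any | (2.10) | 5.66 | 0.038 | 0.020 |
| Free, cone of 60°–120° | any | any | (2.14) | 9.17 | 0.061 | 0.033 |
| Arbitrary dynamics | any | $\cos^2\vartheta\ge1/4$ | (2.18) | 5 | 0.033 | 0.018 |
| Arbitrary dynamics | within 30° of face-on | any | (2.19) | 4.36 | 0.029 | 0.016 |
| Lensing alone | | | (2.21) | | 0.088 | 0.054 |

The first two rows are idealized for these systems, which complete only about one precession cycle in the last octave. With so few cycles, Eq. (2.7) should be used with the actual track of $\hat L$. The third and fourth rows do not depend on the number of cycles. For system A, they place the worst case within a factor of 1.7 of the median that Ref. [5] obtained from a year of data with the sky position unknown.

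Equation (2.18) also limits what any further improvement of the waveform or the detector can do for cosmology. A source contributes

$$\frac{\partial_i\ln D_L\;\partial_j\ln D_L}{\sigma_D^2+\sigma_L^2}$$

to the Fisher matrix of any set of cosmological parameters. Relative to a noiseless detector, it retains at least the fraction $X/(X+r^2)$, where

$$X=\frac{W_\times}W,\qquad r=\frac5{2\sigma_L\sqrt W}.$$

This fraction is concave in $X$, and $X$ is a weighted time average of $\cos^2\!\vartheta$. For isotropic sky positions, $\cos\vartheta$ is uniformly distributed at each time. By Jensen's inequality, the mean fraction retained is at least

$$e(r)=\int_0^1\frac{v^2\,dv}{v^2+r^2}=1-r\arctan\frac1r . \tag{3.1}$$

For a catalog, take the largest $r$ among its sources. The expected Fisher matrix then lies between $e(r)$ and 1 times the lensing-only matrix. Inversion reverses this ordering, so

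$$\Delta w_{\rm lens}\le\Delta w\le\frac{\Delta w_{\rm lens}}{\sqrt{e(r)}}. \tag{3.2}$$

This holds with $H_0$, $\Omega_M$ or an evolving $w$ marginalized on both sides. It also holds if the spins and orientations are the least favorable ones at every sky position.

Systems A and B have $r=0.19$ and $0.17$, for which $e^{-1/2}$ is below 1.17 and 1.15. A calibration error replaces $r$ by $(1+\kappa)r$. Even $\kappa=1$ keeps both factors below 1.4. For populations of such sources, lensing thus dominates the error in $w$ whatever the distribution of spins and inclinations. Reference [8] found lensing to dominate for most sources in simulated catalogs.

These results replace sampled medians by bounds. They do not lower the catalog forecasts of Refs. [8,9]. For sources like ours, Eq. (3.2) shows that substantial further progress must come from more events or from a better treatment of lensing, such as the use of its non-Gaussian distribution [21].

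Our bounds are Fisher-matrix statements, so they apply at high SNR and do not exclude separate likelihood maxima. We have not bounded $\kappa$, which depends on how well the masses are measured and may be appreciable for the heaviest systems. The closed forms omit eccentricity and the amplitude corrections due to in-plane spins. A version of Eq. (2.14) valid for few precession cycles remains open.
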